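\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\sgn}{sign}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\ts}{\tau^{*}}
\newcommand{\Ra}{\widetilde R}
\newcommand{\Da}{\widetilde D}
\newcommand{\At}{\mathcal A}

\title{Sign covariance with ties: a short proof of the\\
nonnegative decomposition and its sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the recent theorem of Bergsma and Dassios that the
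sign covariance of any real bivariate law satisfies
\[
 \ts=12\Da+24\Ra,\qquad \Da,\Ra\geq0,
\]
where $\Da$ and $\Ra$ are tie-symmetrised Hoeffding and
Blum--Kiefer--Rosenblatt functionals and $\Ra$ vanishes only under
independence.  Inclusion--exclusion for two intervals shows that the top
Hoeffding component of the sign kernel is minus a Gram kernel.  Setting two
arguments equal then yields explicit sum-of-squares formulas for $\Da$ and
$\Ra$.  The sharp four-boundary inequalities follow by keeping four of the
squares, and the classical identity for atomless margins is a special case.
The argument treats all laws at once, with no reduction to finite tables.
\end{abstract}

\noindent\textbf{MSC2020 subject classifications:} Primary 62H20; secondary 62G10.

\section{Introduction and main results}

Counts, ordinal scores and rounded measurements produce ties, so the
population theory of a rank test has to allow for atoms.  For the sign
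covariance this theory has only just been completed, by long computations
with finite tables or trees.  This paper gives a direct argument.

Write $S_{ij\mid kl}=|z_i-z_j|+|z_k-z_l|$ for $z\in\R^4$, and let
$(X_i,Y_i)$ be independent copies of a real pair $(X,Y)$.  With $\sgn(0)=0$,
the sign covariance of \citet{BD14} is
\[
 \ts=\E\{a(X_1,X_2,X_3,X_4)\,a(Y_1,Y_2,Y_3,Y_4)\},
 \qquad a(z)=\sgn(S_{12\mid34}-S_{13\mid24}).
\]
Let $F,F_X,F_Y$ be the joint and marginal distribution functions, and put
$\Delta(x,y)=F(x,y)-F_X(x)F_Y(y)$.  The unnormalised functionals of
\citet{Hoeffding} and \citet{BKR} are
\[
 D=\int\Delta^2\,dF,\qquad R=\int\Delta^2\,dF_X\,dF_Y .
\]
When the margins have no atoms, $\ts=12D+24R$
\citep{Yanagimoto,DHS,SDH}.  With atoms this identity may be false.

\citet{BD14} conjectured that $\ts>0$ for every dependent law, having shown
it for discrete laws, absolutely continuous laws and their mixtures.
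\citet{DHS} covered atomless margins.  There are two recent proofs of the
full conjecture.  \citet{GH} obtain $\ts\geq2R$ from a sum-of-squares
identity for labelled trees, followed by rational approximation and
quantisation.  \citet{BD26} prove more, namely Theorems~\ref{thm:main}
and~\ref{thm:boundary} below, by a certificate for finite tables followed by
quantisation.

We reprove both of those theorems in full.  The definitions, and the idea of
projecting a symmetrised kernel, come from \citet{BD26}, who project onto two
blocks of two observations.  We project onto the four observations
separately.  What is new is the pair of Gram representations in
Section~\ref{sec:gram} and the resulting formulas in Theorem~\ref{thm:sos}.
No result from the papers cited is assumed.

\subsection{The two components}

For a real random variable $Z$ with independent copies $Z_1,Z_2,\ldots$, set
\begin{align*}
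 k_Z(z_1,z_2)&=-\tfrac13\E\,a(z_1,z_2,Z_3,Z_4),\\
 \delta(z)&=a(z_1,z_2,z_3,z_4)-a(z_1,z_4,z_2,z_3),\\
 \ell_Z(z)&=\tfrac16\delta(z)+k_Z(z_1,z_2)+k_Z(z_3,z_4).
\end{align*}
For bounded Borel functions $f,h$ of some or all of $z_1,\ldots,z_4$, write
\[
 \langle f,h\rangle=\E\{f(X_1,\ldots,X_4)\,h(Y_1,\ldots,Y_4)\},
\]
so that $\ts=\langle a,a\rangle$.  The tie-symmetrised components are
\[
 \Ra=\tfrac19\E\{a(X_1,X_2,X_3,X_4)\,a(Y_1,Y_2,Y_5,Y_6)\}
    =\langle k_X,k_Y\rangle,
 \qquad
 \Da=\langle\ell_X,\ell_Y\rangle .
\]
For relations $\epsilon,\eta\in\{<,\leq\}$, let $\Delta_{\epsilon,\eta}(x,y)$
be the covariance of $\1\{X\mathrel{\epsilon}x\}$ and
$\1\{Y\mathrel{\eta}y\}$.  Replacing $\Delta=\Delta_{\leq,\leq}$ by
$\Delta_{\epsilon,\eta}$ in $D$ and $R$ defines the boundary versions
$D_{\epsilon,\eta}$ and $R_{\epsilon,\eta}$.

\subsection{Main results}

\begin{theorem}[{\citealp[Thm.~1]{BD26}}]\label{thm:main}
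Let $(X,Y)$ have any law on $\R^2$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em,itemsep=2pt,topsep=2pt]
\item We have $\ts=12\Da+24\Ra$, and $\Da$, $\Ra$ and $\ts$ are nonnegative.
\item Independence implies $\Da=\Ra=0$.  Each of the conditions $\Ra=0$ and
$\ts=0$ is equivalent to independence.
\item If neither margin has atoms, then $\Da=D$ and $\Ra=R$.
\item For purely atomic laws and for absolutely continuous laws, $\Da=0$ is
equivalent to independence.  There is, however, a dependent law with uniform
margins and $\Da=0$.
\item The bound $\ts\geq24\Ra$ is strict for dependent purely atomic laws.
Its constant cannot be raised: $\ts/\Ra\to24$ along some sequence of dependent
laws with finite support.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\citealp[Thm.~2]{BD26}}]\label{thm:boundary}
Every law on $\R^2$ satisfies
\begin{equation}\label{eq:boundary}
 9\Da\geq\sum_{\epsilon,\eta}D_{\epsilon,\eta},\qquad
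 9\Ra\geq\sum_{\epsilon,\eta}R_{\epsilon,\eta},
\end{equation}
and therefore $\ts\geq24\Ra+\frac43\sum_{\epsilon,\eta}D_{\epsilon,\eta}$.
Neither factor $9$ can be lowered.
\end{theorem}

Both theorems will be deduced from exact formulas.  Let $\At_Z$ be the
countable set of atoms of $Z$.  For $t\in\R$, define two centred indicators
and their determinant:
\begin{gather*}
 u_t(z)=\1\{z<t\}-\Pr(Z<t),\qquad v_t(z)=\1\{z\leq t\}-\Pr(Z\leq t),\\
 \omega_t(z,z')=u_t(z)v_t(z')-v_t(z)u_t(z').
\end{gather*}
A superscript will indicate $Z$ when necessary.  For $w\in\R$, let
$\Phi_Z(w)$ be the following countable list of centred functions, in which
repetitions are kept:
\[
 u_w,\qquad v_w,\qquad \omega_t(\,\cdot\,,w)\quad(t\in\At_Z\cup\{w\}).
\]
Finally, put
\[
 Q(x,y)=\sum_{\phi\in\Phi_X(x)}\ \sum_{\psi\in\Phi_Y(y)}
        \bigl[\E\{\phi(X)\psi(Y)\}\bigr]^2,
 \qquad
 \Theta=\Delta_{<,<}\Delta_{\leq,\leq}-\Delta_{<,\leq}\Delta_{\leq,<}.
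\]

\begin{theorem}[Sum-of-squares formulas]\label{thm:sos}
For every law on $\R^2$, the function $Q$ is bounded and Borel, and
\begin{equation}\label{eq:sos}
 \boxed{\quad
 9\Ra=\int Q\,dF_X\,dF_Y,\qquad
 9\Da=\int Q\,dF+3\sum_{x\in\At_X}\sum_{y\in\At_Y}\Theta(x,y)^2.
 \quad}
\end{equation}
\end{theorem}

\subsection{Four-variable projections and the decomposition}

We use the standard Hoeffding decomposition \citep{HoeffdingU,ES}.  Let $M_i$
integrate the $i$th argument of a bounded Borel function against the law of
$Z$, and let $C_i=I-M_i$ centre that argument.  For
$A\subseteq\{1,2,3,4\}$ put
\[
 f_A^Z=\prod_{i\in A}C_i\prod_{i\notin A}M_i\,f .
\]
Then $f_A^Z$ depends only on the arguments in $A$ and is centred in each of
them.  The expansion $f=\sum_Af_A^Z$ holds at \emph{every} point of $\R^4$,
which will allow us to use it on a diagonal.  Moreover,
\begin{equation}\label{eq:orth}
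 \langle f_A^X,h_B^Y\rangle=0\qquad(A\ne B),
\end{equation}
as one sees by integrating first over an observation whose index lies in
exactly one of $A$ and $B$.  The proof concerns the two kernels
\[
 a_Z^\circ=C_1C_2C_3C_4\,a,\qquad
 g_Z(z_1,z_2;z_3)=3k_Z(z_1,z_2)-\delta^Z_{123}(z_1,z_2,z_3).
\]

\begin{proposition}[projection identities]\label{prop:projection}
We have $\ts=12\Da+24\Ra$, and
\begin{align}
 9\Ra&=\E\{g_X(X_1,X_2;X_3)\,g_Y(Y_1,Y_2;Y_4)\},\label{eq:Rg}\\
 9\Da&=\E\{g_X(X_1,X_2;X_3)\,g_Y(Y_1,Y_2;Y_3)\}
       +\tfrac34\langle a_X^\circ,a_Y^\circ\rangle.\label{eq:Dg}
\end{align}
\end{proposition}

\begin{proof}
Let $\sigma f(z)=f(z_1,z_4,z_2,z_3)$, so that $\sigma^3=I$ and
$\delta=a-\sigma a$.  The functions $a,\sigma a,\sigma^2a$ are the signs of
the three cyclic differences of $S_{12\mid34},S_{13\mid24},S_{14\mid23}$.
Two of these sums are equal, namely those that match the two smallest
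arguments with the two largest.  Hence $a+\sigma a+\sigma^2a=0$.  Whenever
$f+\sigma f+\sigma^2f=0$, exchangeability gives
\[
 \langle f-\sigma f,h-\sigma h\rangle
 =2\langle f,h\rangle-\langle\sigma f+\sigma^2f,h\rangle=3\langle f,h\rangle .
\]
As $\sigma$ commutes with $C_1C_2C_3C_4$, this applies to $a^\circ$ as well
as to $a$, and so
\begin{equation}\label{eq:three}
 \langle\delta,\delta\rangle=3\ts,\qquad
 \langle\delta^X_{1234},\delta^Y_{1234}\rangle
 =3\langle a_X^\circ,a_Y^\circ\rangle .
\end{equation}

The kernel $a$ changes sign when $z_2,z_3$ are swapped and when $z_1,z_4$ are
swapped.  It follows that $k_Z$ is centred in each argument, that
$M_3M_4\delta=-6k_Z(z_1,z_2)$, and that $M_2M_4\delta=3k_Z(z_1,z_3)$.  Also,
\begin{equation}\label{eq:delta}
 \delta=\sgn(S_{12\mid34}-S_{13\mid24})+\sgn(S_{12\mid34}-S_{14\mid23})
\end{equation}
is invariant under all permutations that preserve the pairing $12\mid34$.
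Therefore $\delta_A^Z=0$ for $|A|\leq1$,
\[
 \delta^Z_{12}=-6k_Z(z_1,z_2),\qquad \delta^Z_{34}=-6k_Z(z_3,z_4),\qquad
 \delta^Z_{ij}=3k_Z(z_i,z_j)\quad(i\leq2<j),
\]
and the four components of order three are copies of $\delta^Z_{123}$ with
relabelled arguments.  In particular
$6\ell_Z=\delta-\delta^Z_{12}-\delta^Z_{34}$.  Now \eqref{eq:orth} and
\eqref{eq:three} give
\[
 3\ts=36\Da+72\Ra,\qquad
 36\Da=4\cdot9\Ra+4\langle\delta^X_{123},\delta^Y_{123}\rangle
       +3\langle a_X^\circ,a_Y^\circ\rangle .
\]
The first equation is the decomposition.  The second is \eqref{eq:Dg}, because
$\langle g_X,g_Y\rangle=9\Ra+\langle\delta^X_{123},\delta^Y_{123}\rangle$ by
\eqref{eq:orth}.  Finally, \eqref{eq:Rg} holds because $M_3g_Z=3k_Z$.
\end{proof}

\noindent\emph{Proof strategy.}
Call $\sum_\phi\phi(\xi)\phi(\xi')$ a Gram kernel.  At two independent,
identically distributed arguments, a product of two Gram kernels has a sum of
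squares as its expectation.  This is the familiar source of positivity for
kernel measures of dependence \citep{Gretton}.  Section~\ref{sec:gram} shows
that $-a_Z^\circ$ and $g_Z(\cdot,\cdot\,;w)$ are Gram kernels, which proves
Theorem~\ref{thm:sos}.  Section~\ref{sec:completion} deduces
Theorems~\ref{thm:main} and~\ref{thm:boundary}.

\section{Two Gram representations and the sums of squares}\label{sec:gram}

Two simple facts control all sums over $t\in\R$.  First, with
$m_t(z)=\1\{z=t\}-\Pr(Z=t)$ we have
$\omega_t(z,z')=u_t(z)m_t(z')-m_t(z)u_t(z')$, so
\begin{equation}\label{eq:summable}
 \omega_t(z,z')=0\ \text{ for }t\notin\At_Z\cup\{z,z'\},
 \qquad \sum_t|\omega_t(z,z')|\leq4 .
\end{equation}
Second, independent copies tie only at atoms:
\begin{equation}\label{eq:ties}
 \Pr(Z_1=Z_2\notin\At_Z)=0 .
\end{equation}

\begin{lemma}[the top component]\label{lem:top}
For every $z\in\R^4$,
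\[
 a_Z^\circ(z)=-\sum_t\omega_t(z_1,z_4)\,\omega_t(z_3,z_2).
\]
\end{lemma}

\begin{proof}
Put $b_i(t)=\1\{z_i<t\}$, $s_{ij}=\sgn(z_i-z_j)$ and
$J_{ij}=(z_i\wedge z_j,\,z_i\vee z_j]$, so that
$b_j-b_i=s_{ij}\1_{J_{ij}}$.  Since $|z_i-z_j|=\int(b_i-b_j)^2\,dt$, we have
$S_{12\mid34}-S_{13\mid24}=2\int(b_4-b_1)(b_2-b_3)\,dt$.  Taking signs
recovers the interval form of $a$ used by \citet{BD26}:
\begin{equation}\label{eq:interval}
 a(z)=s_{14}s_{32}\,\1\{J_{14}\cap J_{32}\ne\varnothing\}.
\end{equation}
Let $p=z_1\vee z_4$ and $q=z_2\vee z_3$ be the right endpoints.  If both
intervals are nonempty, they meet exactly when $p\in J_{32}$ or
$q\in J_{14}$, and both of these hold exactly when $p=q$.  By
inclusion--exclusion,
\begin{equation}\label{eq:incl-excl}
 a(z)=s_{14}\{b_2(p)-b_3(p)\}+s_{32}\{b_4(q)-b_1(q)\}
      -s_{14}s_{32}\1\{p=q\}.
\end{equation}
If an interval is empty, both sides are zero.  Each of $s_{14}b_2(p)$,
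$s_{14}b_3(p)$, $s_{32}b_4(q)$ and $s_{32}b_1(q)$ omits one of the four
arguments, so $C_1C_2C_3C_4$ annihilates it.  The remaining term is
$-\sum_te_t(z_1,z_4)e_t(z_3,z_2)$, where
\[
 e_t(x,x')=\sgn(x'-x)\1\{x\vee x'=t\}
 =\1\{x<t\}\1\{x'\leq t\}-\1\{x\leq t\}\1\{x'<t\}.
\]
Centring both arguments of $e_t$ gives $\omega_t$, so it only remains to
justify centring term by term.

At a fixed $z$, the operator $C_1C_2C_3C_4$ is a signed sum of expectations in
which some of the $z_i$ are replaced by independent copies of $Z$.  The $t$th
term vanishes unless two of its arguments equal $t$.  By \eqref{eq:ties}, in
each expectation we may restrict $t$ to the countable set
$\At_Z\cup\{z_1,\ldots,z_4\}$.  At most one term is nonzero, so Fubini's
theorem applies.  By \eqref{eq:summable}, the other values of $t$ add nothing
to the stated sum.
\end{proof}

\begin{lemma}[diagonal identity]\label{lem:diagonal}
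For all $z,z',w\in\R$,
\[
 g_Z(z,z';w)=u_w(z)u_w(z')+v_w(z)v_w(z')
             +\sum_t\omega_t(z,w)\,\omega_t(z',w).
\]
\end{lemma}

\begin{proof}
Evaluate the identity
\[
 C_1C_2\delta=(\delta^Z_{12}+\delta^Z_{123}+\delta^Z_{124})+\delta^Z_{1234}
\]
at $(z,z',w,w)$.  By \eqref{eq:delta},
\[
 \delta(z,z',w,w)=-2\bigl(\1\{z<w\}\1\{z'<w\}+\1\{z>w\}\1\{z'>w\}\bigr),
\]
so the left side is $-2\{u_w(z)u_w(z')+v_w(z)v_w(z')\}$.  On the right, the
bracket is $-6k_Z(z,z')+2\delta^Z_{123}(z,z',w)=-2g_Z(z,z';w)$.  By
Lemma~\ref{lem:top} and the antisymmetry of $\omega_t$, the last term is
\[
 a_Z^\circ(z,z',w,w)-a_Z^\circ(z,w,z',w)
 =2\sum_t\omega_t(z,w)\,\omega_t(z',w).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sos}]
For fixed $w$, Lemma~\ref{lem:diagonal}, \eqref{eq:summable} and
\eqref{eq:ties} show that almost surely
$g_Z(Z_1,Z_2;w)=\sum_{\phi\in\Phi_Z(w)}\phi(Z_1)\phi(Z_2)$.  Multiply these
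expansions for $X$ and $Y$ and integrate term by term, as
\eqref{eq:summable} permits.  The two observations are independent, so
\[
 \E\{g_X(X_1,X_2;x)\,g_Y(Y_1,Y_2;y)\}=Q(x,y)\qquad\text{for all }x,y.
\]
In particular $Q$ is bounded and Borel.  In the same way, almost surely only
atoms $t$ contribute to $a_Z^\circ(Z_1,\ldots,Z_4)$ in Lemma~\ref{lem:top},
whence
\[
 \langle a_X^\circ,a_Y^\circ\rangle
 =\sum_{x\in\At_X}\sum_{y\in\At_Y}
   \bigl[\E\{\omega^X_x(X_1,X_2)\,\omega^Y_y(Y_1,Y_2)\}\bigr]^2 .
\]
Multiplying out the two determinants shows that the inner expectation is
$2\Theta(x,y)$.  Substitution in \eqref{eq:Rg} and \eqref{eq:Dg} gives
\eqref{eq:sos}.
\end{proof}

\section{Boundary bounds, zero sets, and sharpness}\label{sec:completion}

Given Theorem~\ref{thm:sos}, what is left consists of quick deductions and
known facts, whose proofs we include.  The atomic case of (iv) and the choice
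of extremal examples follow \citet{BD26}.  The zero set of $R$ is in
\citet[Thm.~2]{WDM}, and we argue much as \citet{GH} do.  The absolutely
continuous case of (iv) is due to \citet{Hoeffding} and \citet{Yanagimoto}.
The counterexample is Yanagimoto's, in the form given by \citet{EZ}.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:boundary}]
\emph{The inequalities.}
The first two members of $\Phi_X(x)$ and of $\Phi_Y(y)$ contribute
$\sum_{\epsilon,\eta}\Delta_{\epsilon,\eta}(x,y)^2$ to $Q(x,y)$.  Discarding
all other squares in \eqref{eq:sos} gives \eqref{eq:boundary}.  Together with
Proposition~\ref{prop:projection}, this proves (i) and the bound for $\ts$ in
Theorem~\ref{thm:boundary}.

\medskip
\noindent\emph{Atomless margins.}
If $Z$ has no atoms, then $\Phi_Z(w)$ has three members, $u_w$, $v_w$ and
$\omega_w(\cdot,w)$, and they coincide off the null set $\{w\}$.  For atomless
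margins we thus have $Q=9\Delta^2$, and the double sum in \eqref{eq:sos} is
empty.  This proves (iii).

\medskip
\noindent\emph{When $\Ra$ or $\ts$ vanishes.}
Under independence every square in \eqref{eq:sos} is zero, so
$\Da=\Ra=\ts=0$.  Conversely, $\ts=0$ implies $\Ra=0$ by (i), and $\Ra=0$
implies $R=0$ by \eqref{eq:boundary}.  Assume $R=0$ and fix $(x,y)$.  If
$F_X(x)F_Y(y)=0$, then $\Delta(x,y)=0$.  Otherwise take
$0<\varepsilon<F_X(x)\wedge F_Y(y)$.  The set
$\{x'\leq x:F_X(x')>F_X(x)-\varepsilon\}$ has probability at least
$\varepsilon$ under the law of $X$, because $\Pr\{F_X(X)\leq c\}\leq c$ for
$c\geq0$.  The same holds for $Y$.  Hence $\Delta$ vanishes at some point of
the product of these two sets, and so $|\Delta(x,y)|\leq2\varepsilon$.  Thus
$\Delta\equiv0$, proving (ii).

\medskip
\noindent\emph{When $\Da$ vanishes.}
Suppose that $\Da=0$ and that the law has a density $f$ with respect to
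counting measure on $\At_X\times\At_Y$ or Lebesgue measure on $\R^2$.  Put
$h(x,y)=f(x,y)-f_X(x)f_Y(y)$, where $f_X,f_Y$ are the marginal densities.  It
suffices to show that $h=0$ almost everywhere on $\{f>0\}$, for then $h\leq0$
and $\int h=0$ force $h=0$ almost everywhere.  By \eqref{eq:boundary}, all four
$\Delta_{\epsilon,\eta}$ vanish almost everywhere on $\{f>0\}$.  This settles
the atomic case, where
$h=\Delta_{\leq,\leq}-\Delta_{<,\leq}-\Delta_{\leq,<}+\Delta_{<,<}$.
In the Lebesgue case,
\[
 \Delta(x,y)=\int_{-\infty}^xH(s,y)\,ds,\qquad
 H(x,y)=\int_{-\infty}^yh(x,t)\,dt .
\]
The derivative of an absolutely continuous function of one variable is zero
almost everywhere on the zero set of that function.  By Fubini's theorem,
$H=0$ almost everywhere on $\{\Delta=0\}$, and $h=0$ almost everywhere on
$\{H=0\}$, as required.

For the counterexample, let $X,V$ be independent and uniform on $(0,1)$, and
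set
\[
 Y=\begin{cases}
   \min\{V,X/2\},&V<X,\\
   \max\{V,(1+X)/2\},&V\geq X.
   \end{cases}
\]
This law is invariant under $(x,y)\mapsto(1-x,1-y)$.  It is carried by the
triangle $0\leq y\leq x/2\leq1/2$ and the image of that triangle.  On the first
triangle,
\[
 F(x,y)=\Pr(V<X\leq2y)+\Pr(2y<X\leq x,\ V\leq y)=2y^2+(x-2y)y=xy .
\]
Taking $x=1$ and using the symmetry shows that $Y$ is uniform.  So $\Delta=0$
on the first triangle, and by symmetry on the second.  Hence $\Da=D=0$.  The
law is dependent, since the triangles cover only half of the unit square.
This completes (iv).

\medskip
\noindent\emph{The constants $24$ and $9$.}
Strictness in (v) follows from (i) and (iv).  For the law just constructed,
$\ts=24\Ra>0$.  Consider the finitely supported pairs
$(\lceil nX\rceil,\lceil nY\rceil)$.  Almost surely, for large $n$, this
rounding preserves the order of six independent observations in both
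coordinates.  By \eqref{eq:interval} and bounded convergence, the values of
$\ts$ and $\Ra$ converge to those of $(X,Y)$.  The rounded pairs are therefore
eventually dependent and have $\ts/\Ra\to24$, which proves (v).

Finally, take any dependent law on $\{0,1\}^2$.  For each margin, $u_0$ and
$v_1$ vanish on $\{0,1\}$, so $\omega_0$ and $\omega_1$ vanish on
$\{0,1\}^2$.  All the discarded squares are then zero, and both inequalities
in \eqref{eq:boundary} are equalities.  Since $\Da,\Ra>0$ by (ii) and (iv),
neither factor $9$ can be lowered.
\end{proof}

\section{Comparison with the earlier proofs}

In \citet[Secs.~2--4]{BD26}, the inequalities \eqref{eq:boundary} require a
cut--gap expansion, a cut-to-gap transform, an energy identity, a gap--gap
correction, row-block shift identities, a three-block certificate and a
passage to the limit.  Lemmas~\ref{lem:top} and~\ref{lem:diagonal} take the
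place of all these steps.  The saving arises because each lemma is a statement
about a single margin, whereas that certificate, like the tree identity of
\citet{GH}, is built from the cells of the joint table.  Rounding appears here
only because part (v) asks for finite tables.

The earlier proof of (iii) also relies on the classical identity
$\ts=12D+24R$, which here follows from (i) and (iii).  Formula \eqref{eq:sos}
accounts for the constants as well.  Without atoms, $Q$ consists of
$3\times3$ equal squares.  For a $2\times2$ table, only the four boundary
squares can survive.

As a check in a case with a nonzero determinant term, let $X=Y$ be uniform on
$\{1,2,3\}$.  Then $Q(1,1)=Q(3,3)=40/729$ and $Q(2,2)=130/729$, and the only
nonzero determinant is $\Theta(2,2)=1/27$.  So \eqref{eq:sos} gives
$9\Da=70/729+3/729$, in agreement with the value $\Da=73/6561$ reported by
\citet{BD26}.

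\begin{thebibliography}{99}

\bibitem[Bergsma and Dassios(2014)]{BD14}
W.~Bergsma and A.~Dassios.
A consistent test of independence based on a sign covariance related to
Kendall's tau. \emph{Bernoulli}, 20:1006--1028, 2014.

\bibitem[Bergsma and Dassios(2026)]{BD26}
W.~Bergsma and A.~Dassios.
Bergsma--Dassios sign covariance with ties: a nonnegative decomposition and
sharp bounds. arXiv:2609.06529, 2026.

\bibitem[Blum et~al.(1961)]{BKR}
J.~R. Blum, J.~Kiefer and M.~Rosenblatt.
Distribution free tests of independence based on the sample distribution
function. \emph{Ann. Math. Statist.}, 32:485--498, 1961.

\bibitem[Drton et~al.(2020)]{DHS}
M.~Drton, F.~Han and H.~Shi.
High-dimensional consistent independence testing with maxima of rank
correlations. \emph{Ann. Statist.}, 48:3206--3227, 2020.

\bibitem[Efron and Stein(1981)]{ES}
B.~Efron and C.~Stein.
The jackknife estimate of variance. \emph{Ann. Statist.}, 9:586--596, 1981.

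\bibitem[Even-Zohar(2020)]{EZ}
C.~Even-Zohar.
\texttt{independence}: fast rank tests. arXiv:2010.09712, 2020.

\bibitem[Gretton et~al.(2005)]{Gretton}
A.~Gretton, O.~Bousquet, A.~Smola and B.~Sch\"olkopf.
Measuring statistical dependence with Hilbert--Schmidt norms.
In \emph{Algorithmic Learning Theory}, pages 63--77. Springer, 2005.

\bibitem[Gr\"unewald and Huang(2026)]{GH}
S.~Gr\"unewald and L.~Huang.
Bergsma--Dassios sign covariance characterises independence for arbitrary
real-valued bivariate laws. arXiv:2608.30331, 2026.

\bibitem[Hoeffding(1948a)]{HoeffdingU}
W.~Hoeffding.
A class of statistics with asymptotically normal distribution.
\emph{Ann. Math. Statist.}, 19:293--325, 1948.

\bibitem[Hoeffding(1948b)]{Hoeffding}
W.~Hoeffding.
A non-parametric test of independence.
\emph{Ann. Math. Statist.}, 19:546--557, 1948.

\bibitem[Shi et~al.(2022)]{SDH}
H.~Shi, M.~Drton and F.~Han.
On the power of Chatterjee's rank correlation.
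\emph{Biometrika}, 109:317--333, 2022.

\bibitem[Weihs et~al.(2018)]{WDM}
L.~Weihs, M.~Drton and N.~Meinshausen.
Symmetric rank covariances: a generalized framework for nonparametric measures
of dependence. \emph{Biometrika}, 105:547--562, 2018.

\bibitem[Yanagimoto(1970)]{Yanagimoto}
T.~Yanagimoto.
On measures of association and a related problem.
\emph{Ann. Inst. Statist. Math.}, 22:57--63, 1970.

\end{thebibliography}

\end{document}
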